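\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}
\title{On harmonic forms of constant length and Liouville's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{rema}{Remark}[section]
\numberwithin{equation}{section}
\newenvironment{pf}[1][Proof]{\par\noindent\textbf{#1} : \\}{\hfill$\blacksquare$\par\medskip}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\C}{\mathbb{C}}

\begin{document}
\maketitle

\begin{abstract}
Nagy proved that a harmonic $1$-form of constant length on a compact K\"ahler manifold is parallel. We deduce this theorem from Liouville's theorem on bounded entire functions, by inverting one matrix. The proof involves no curvature tensor and no Weitzenb\"ock formula. In a separate last section, the same device shortens the proof of Nagy's theorem on $2$-formal K\"ahler metrics.
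\end{abstract}

\tableofcontents

\section{Introduction}
Let $(M^{2n},g,J)$ be a connected K\"ahler manifold, with Levi-Civita connection $\nabla$ and K\"ahler form $\omega=g(J\cdot,\cdot)$. We also write $\langle\cdot,\cdot\rangle$ for $g$. A parallel form is harmonic and has constant length. This note is about the converse.

\begin{defi}
A compact oriented Riemannian manifold satisfies $(CL_1)$ if all its harmonic $1$-forms have constant length. Its metric is $2$-formal if the wedge product of two harmonic $2$-forms is always harmonic.
\end{defi}

The first condition holds in the equality case of a systolic inequality of Bangert and Katz \cite{BK}. Both hold for the formal metrics of Kotschick \cite{Kot}, whose harmonic forms make up an algebra; see \cite{GZ,Sf} for recent work on these in complex geometry. Our purpose is to give, in section 2, a short proof of the main theorem of Nagy's paper \cite[Theorem 1.1]{Nagy}.

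\begin{teo}[Nagy]\label{main}
Let $(M^{2n},g,J)$ be a compact K\"ahler manifold. \\
(i) Every harmonic $1$-form of constant length is parallel. \\
(ii) If $(CL_1)$ holds and $b_1(M)=2q$, there is a holomorphic Riemannian covering $F\times\C^q\to M$, where $F$ is compact K\"ahler. In particular $M$ is locally the Riemannian and biholomorphic product of $F$ and a flat torus.
\end{teo}

In \cite{Nagy} the compact factor of the local product is also said to be simply connected. We show in Remark \ref{sc} that this is true as a statement about small neighbourhoods, and false as a statement about coverings.

The proof in \cite{Nagy} associates to the form a complex Riemannian foliation. It then derives a Weitzenb\"ock formula for the O'Neill tensor from the curvature equations of the foliation, and integrates it over $M$. We proceed differently. If $\zeta$ is the vector field dual to the form, the flows of $\zeta$ and $J\zeta$ combine into a symplectic action of $\C$. Let $J_z$ be the pull-back of $J$ by $z\in\C$, evaluated at a fixed point of $M$. Then $(J_0+J_z)^{-1}$ is a bounded entire function of $z$, and part (i) follows. Besides Liouville's theorem we use one standard fact of K\"ahler geometry, namely that the Laplacian commutes with $J$.

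The closest earlier idea comes from Monge--Amp\`ere foliations. Burns \cite{Burns} showed that such a foliation is holomorphic when its leaves are parabolic curves; see Kalka and Patrizio \cite{KP} for a general version, and \cite{Bern,WW} for related results. The orbits of our action form a foliation of the kind treated in \cite{KP}, so this theory offers another route to (i). That route estimates the curvature of a metric built from the Ricci form of the normal bundle, and then applies Ahlfors' lemma. We use none of these results; Lemma \ref{liouville} takes their place. The matrix $(J_0+J_z)^{-1}$ is also classical. Up to an affine change it is the Cayley transform, which realizes the Siegel space of compatible complex structures as a bounded domain (see \cite{Audin}). Applying Liouville's theorem in that domain is the familiar way to see that a family of polarized abelian varieties over $\C$ is trivial. Our contribution is the direct reduction of Theorem \ref{main} to this piece of linear algebra.

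Section 3 is not needed for Theorem \ref{main}. There we apply the same idea to Nagy's second theorem \cite[Theorem 1.2]{Nagy}.

\begin{teo}[Nagy]\label{second}
Let $(M^{2n},g,J)$ be a compact K\"ahler manifold with $g$ $2$-formal. \\
(i) Every $J$-invariant harmonic $2$-form is a linear combination of almost K\"ahler forms compatible with $g$. \\
(ii) Every $J$-anti-invariant harmonic $2$-form is parallel.
\end{teo}

\section{Harmonic $1$-forms of constant length}
We first translate the hypothesis of Theorem \ref{main} into Lie derivatives.

\begin{lema}\label{lie}
Let $\alpha$ be a harmonic $1$-form of constant length on a compact K\"ahler manifold. Let $\zeta$ be its dual vector field, and set $SX=\nabla_X\zeta$. Then
\[
\Lie_\zeta\omega=\Lie_{J\zeta}\omega=0,\qquad [\zeta,J\zeta]=0,\qquad
\Lie_\zeta J=2JS,\qquad \Lie_{J\zeta}J=J\,\Lie_\zeta J .
\]
\end{lema}
\begin{pf}
The Laplacian commutes with $J$, so $\alpha$ and $\alpha\circ J$ are both harmonic, hence closed. Since $\zeta\lrcorner\,\omega=-\alpha\circ J$ and $J\zeta\lrcorner\,\omega=-\alpha$, Cartan's formula gives the first assertion.

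Closedness also says that $\nabla\zeta=S$ and $\nabla(J\zeta)=JS$ are symmetric, so $JS=(JS)^{*}=-SJ$. From $0=X|\zeta|^2=2\langle S\zeta,X\rangle$ for all $X$ we get $S\zeta=0$. Hence $[\zeta,J\zeta]=JS\zeta-SJ\zeta=2JS\zeta=0$.

Finally, $\nabla J=0$ gives $(\Lie_\xi J)X=J\nabla_X\xi-\nabla_{JX}\xi$ for any vector field $\xi$. Thus $\Lie_\zeta J=JS-SJ=2JS$ and $\Lie_{J\zeta}J=J(JS-SJ)$.
\end{pf}

The second lemma concerns a single vector space.

\begin{lema}\label{liouville}
Let $E$ be a Euclidean vector space and let $J_z$, $z=s+it\in\C$, be a smooth family of endomorphisms of $E$ with $J_z^2=-1$ and $J_0$ orthogonal. Suppose that
\begin{equation}\label{hyp}
\langle J_0v,J_zv\rangle\ge 0\qquad\text{and}\qquad \partial_tJ_z=J_z\,\partial_sJ_z
\end{equation}
for all $v\in E$ and $z\in\C$. Then $J_z=J_0$ for all $z$.
\end{lema}
\begin{pf}
By the first condition, $|(J_0+J_z)v|^2\ge|J_0v|^2=|v|^2$. Hence
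\[
B_z=(J_0+J_z)^{-1}
\]
exists and has operator norm at most $1$. Multiplying the identity $J_z(J_0+J_z)=(J_0+J_z)J_0$ by $B_z$ on the left and on the right gives $B_zJ_z=J_0B_z$. The second condition now yields
\begin{equation}\label{CR}
\partial_tB_z=-B_z(\partial_tJ_z)B_z=-B_zJ_z(\partial_sJ_z)B_z=-J_0B_z(\partial_sJ_z)B_z=J_0\,\partial_sB_z .
\end{equation}
This is the Cauchy--Riemann equation. So for each $v$, the map $z\mapsto B_zv$ is a bounded entire function with values in the complex vector space $(E,J_0)$. By Liouville's theorem $B_z$ is constant, and therefore so is $J_z$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{main}]
(i) Let $\zeta$ and $S$ be as in Lemma \ref{lie}. For $z=s+it$, let $\varphi_z$ be the time $s$ flow of $\zeta$ composed with the time $t$ flow of $J\zeta$. These flows exist for all time by compactness. By Lemma \ref{lie} they commute and preserve $\omega$. Fix $x\in M$ and consider the complex structures $J_z=(\varphi_z^{*}J)_x$ on $E=T_xM$. Since $\varphi_z^*\omega=\omega$,
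\[
\langle J_0v,J_zv\rangle=\omega(v,J_zv)=\omega(d\varphi_z v,J\,d\varphi_z v)=|d\varphi_zv|^2\ge0 .
\]
Since the flows commute, we have at $x$
\[
\partial_sJ_z=\varphi_z^{*}(\Lie_\zeta J),\qquad
\partial_tJ_z=\varphi_z^{*}(\Lie_{J\zeta}J)=\varphi_z^{*}(J\,\Lie_\zeta J)=J_z\,\partial_sJ_z .
\]
By Lemma \ref{liouville}, $J_z$ is constant. Thus $2JS=\Lie_\zeta J=0$ at the arbitrary point $x$, and $\zeta$ is parallel.

(ii) By (i), the vector fields dual to harmonic $1$-forms are parallel. They form a $J$-invariant space $\mathfrak p$ with constant inner products, which we identify with the Hermitian space $\C^q$. Being parallel, they commute and their flows preserve $g$ and $J$.

Integrating a basis of harmonic $1$-forms with integral periods gives a submersion $M\to\mathbb R^{2q}/\mathbb Z^{2q}$, whose fibres have tangent spaces $\mathfrak p^\perp$. A connected component $F$ of a fibre is thus a compact complex submanifold. Send $(y,\xi)\in F\times\mathfrak p$ to the image of $y$ under the time $1$ flow of $\xi$. The differential of this map takes $T_yF$ unitarily onto $\mathfrak p^\perp$, and takes each $\eta\in\mathfrak p$ to its value at the image point. The map is therefore a holomorphic local isometry. Its source is complete, so it is a covering.
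\end{pf}

\begin{rema}\label{sc}\rm
We turn to the simple connectivity of the compact factor.

(i) It cannot be required of a covering. Let $Q$ be Mumford's surface \cite{Mum}, a compact quotient of the complex hyperbolic plane with $b_1(Q)=0$. The product of $Q$ with a flat elliptic curve satisfies $(CL_1)$. Its universal cover is contractible and not flat. So this cover is not of the form $N\times\C^k$ with $N$ compact, for $N$ would have to be a point.

(ii) For small neighbourhoods it can always be arranged. Let $m=n-q$. In suitable coordinates around any point, a K\"ahler metric has a potential $|w|^2+h$ with $h=O(|w|^3)$. Let $\chi$ be a cut-off function equal to $1$ near $0$, and put $h_\varepsilon(w)=\chi(w/\varepsilon)h(w)$. Then $\partial\bar\partial h_\varepsilon=O(\varepsilon)$. For small $\varepsilon$, the potential $|w|^2+h_\varepsilon$ places the given germ in a K\"ahler metric on $\C^m$ which is Euclidean outside a ball. Likewise $|w|^2+h-h_\varepsilon$ flattens the given metric near the point. Now cover $F$ by finitely many open sets that can be placed in $\C^m$ in this way. Flatten $\C P^m$ near a point, and rescale it until the flat region holds disjoint copies of all the corresponding balls. Inserting them gives a K\"ahler metric on the simply connected manifold $N=\C P^m$. Every point of $M$ then has a neighbourhood holomorphically isometric to an open subset of the product of $N$ and a flat torus.
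\end{rema}

\begin{rema}\rm
Compactness was used in the proof of Theorem \ref{main}(i) only to know that $\alpha$ and $\alpha\circ J$ are closed and that the flows exist. Hence on a \emph{complete} K\"ahler manifold, every closed holomorphic $1$-form of constant length is parallel. Completeness cannot be dropped. On $\{z=s+it : t>0\}\times\mathbb R^2$, the metric $|dz|^2+t^{-1}|da+z\,db|^2$ is K\"ahler for the complex coordinates $z$ and $a+bz$, with $\omega=ds\wedge dt+da\wedge db$. The form $dz$ has constant length, but $\partial_s$ is not a Killing field.
\end{rema}

\section{Foliations and harmonic $2$-forms}
In this section Liouville's theorem is replaced by its extension due to Yau \cite{Yau}: on a complete Riemannian manifold of non-negative Ricci curvature, bounded harmonic functions are constant. We first extend \cite[Proposition 2.1]{Nagy} from compact to complete manifolds.

\begin{pro}\label{fol}
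Let $(M,g,J)$ be a complete K\"ahler manifold and let $TM=\V\oplus H$ be an orthogonal, $J$-invariant splitting. Suppose that $\V$ is integrable, that $\nabla_XY\in H$ for all $X,Y\in H$, and that the leaves of $H$ have non-negative Ricci curvature. Then the splitting is parallel.
\end{pro}
\begin{pf}
For $X\in H$ and $V\in\V$ put $S_XV=(\nabla_VX)_{\V}$. Since $\V$ is integrable, $S_X$ is symmetric. So is $S_{JX}=JS_X$, hence $S_X$ anti-commutes with $J$. Along a leaf of $H$, the bundle $\V$ carries the flat Bott connection $D_XV=[X,V]_\V=\nabla_XV-S_XV$. The properties of $S_X$ give
\[
D_X(\omega|_\V)=0,\qquad D_XJ=2JS_X,\qquad D_{JX}J=J\,D_XJ .
\]
Use $D$ to trivialize $\V$ over the universal cover $L$ of the leaf, with base point $o$. Then $J|_\V$ becomes a family $J_p$, $p\in L$, of complex structures on $\V_o$. It satisfies \eqref{hyp}, with derivatives along $X$ and $JX$ in place of $\partial_s$ and $\partial_t$. As in \eqref{CR}, the maps $p\mapsto(J_o+J_p)^{-1}v$ are bounded and holomorphic. As $L$ is complete K\"ahler, they are harmonic, and constant by Yau's theorem. Thus $S_X=0$ for all $X$, and $H$ is parallel.
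\end{pf}

The algebraic part of the next proof, including (i), follows \cite[section 3]{Nagy}. The proof of (ii) there also uses a lemma of Hitchin and a theorem of Sekigawa, which we do not need.

\medskip
\begin{pf}[Proof of Theorem \ref{second}]
For a skew-symmetric endomorphism $A$ of $TM$ write $\beta_A=\langle A\cdot,\cdot\rangle$. The adjoint $\Lambda$ of multiplication by $\omega$ preserves harmonic forms. Contracting in an orthonormal frame gives $\Lambda\beta_A=-\frac12\operatorname{tr}(JA)$ and
\[
\Lambda(\beta_A\wedge\beta_{A'})=(\Lambda\beta_A)\beta_{A'}+(\Lambda\beta_{A'})\beta_A+\beta_{AJA'+A'JA}.
\]
Hence the elements of $\mathcal J=\{JA:\beta_A\text{ is harmonic}\}$ have constant trace, and by $2$-formality $\mathcal J$ is closed under anti-commutators. It contains $1$, so it contains every real polynomial in any $Q\in\mathcal J$. In particular all the traces $\operatorname{tr}Q^k$ are constant, and so is the characteristic polynomial of $Q$.

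(i) Let $\beta_A$ be harmonic and $J$-invariant. Then $JA$ is symmetric, and its spectral projections $P$ lie in $\mathcal J$ and commute with $J$. Each $J(1-2P)$ is therefore an orthogonal almost complex structure with closed K\"ahler form. The endomorphism $A$ is a linear combination of these and $J$.

(ii) Let $\beta_A$ be harmonic and $J$-anti-invariant. It is the real part of a holomorphic $2$-form $\sigma$, whose imaginary part $\pm\beta_{JA}$ is harmonic too. So $A\in\mathcal J$. Now $A$ is a linear combination of the elements $\lambda^{-1}AP$ of $\mathcal J$, where $P$ is the spectral projection of $A^2$ for an eigenvalue $-\lambda^2<0$. These again define anti-invariant harmonic forms, so we may assume that $A^2=-P$.

Put $\V=\ker P$ and $H=\operatorname{im}P$. The closed forms $\beta_A,\beta_{JA},\beta_{JP}$ have kernel $\V$, and the closed form $\omega-\beta_{JP}$ has kernel $H$. So both distributions are integrable. On $TM/\V$ the first two forms determine $J$, which together with the third determines $\langle P\cdot,\cdot\rangle$. By Cartan's formula the three forms are invariant under vector fields $V\in\V$, hence so is $\langle P\cdot,\cdot\rangle$. This says that $\langle\nabla_XY+\nabla_YX,V\rangle=0$ for $X,Y\in H$. Since $H$ is integrable, $\nabla_XY\in H$.

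On a leaf of $H$, the top power of $\sigma$ is a holomorphic volume form of constant length, so the leaf is Ricci flat. By Proposition \ref{fol}, $M$ is locally a K\"ahler product. The form $\sigma$ is closed with kernel $\V$, so it is pulled back from the Ricci flat factor. There it is holomorphic of constant length, hence parallel by Bochner's formula.
\end{pf}

\end{document}
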